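\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cw}{\textup{(C$_\omega$)}}
\DeclareMathOperator{\tr}{tr}

\title{Necessary and Sufficient Spectral Conditions for Local Equivalence of Gaussian Random Fields with Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a spectral criterion for two Gaussian random fields (GRFs) with stationary increments to be equivalent on every bounded set. It is the classical square integrability of the relative difference of the spectral densities, with the densities replaced by matrices of local moments. The condition is necessary for all spectral measures. It is sufficient, with no regularity assumption, as soon as one measure has a polynomial or non-quasianalytic lower bound. It also leads to a complete answer whenever one field is isotropic, and so for all pairs of spectral measures on the line. In addition, we determine exactly the densities for which the classical condition is sufficient. These results improve the main theorem of Safikhani and Xiao (2019).
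\end{abstract}

\section{Introduction}

If two Gaussian models have equivalent laws on a bounded region, no amount of data from that region can separate them with certainty. For this reason equivalence governs which covariance parameters can be estimated under fixed domain asymptotics, and when a wrong covariance still gives asymptotically optimal predictions \cite{St99}. Since many models are specified in the frequency domain, one would like to read equivalence off the spectral measures.

The classical condition on two spectral densities $f_0,f_1$ is
\begin{equation}\label{classical}
\int_{|\lambda|>k}\Big(\frac{f_1(\lambda)}{f_0(\lambda)}-1\Big)^2d\lambda<\infty\quad\text{for some }k.
\end{equation}
For stationary models see \cite{IR,SY,So}, and for models with stationary increments see \cite{St04,vZ07,vZ08}. Safikhani and Xiao \cite[Theorem 3.6]{SX} proved that \eqref{classical} implies local equivalence of GRFs on $\R^d$ with stationary increments under two assumptions:
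\begin{itemize}
\item[(C1)] $f_0(\lambda)\ge c|\lambda|^{-\eta}$ for large $|\lambda|$, with some $c,\eta>0$;
\item[(C2)] $f_0\asymp|\phi_0|^2$ at infinity, for an entire function $\phi_0$ of exponential type.
\end{itemize}
Even then \eqref{classical} is not necessary. It is known to be necessary for regular densities whose difference has constant sign \cite{Kr89,Kr94}, for Mat\'ern densities including the critical dimension \cite{Pi}, and for densities with power law expansions \cite{Ca}. For general spectral measures, the criteria that we know of are forms of the Feldman--H\'ajek theorem, in which the Hilbert--Schmidt property of an operator remains to be checked; see \cite[Theorems 3.1--3.3]{SX} and \cite[Theorem 20.13]{Zh}.

The purpose of this paper is to remove (C2), to relax (C1), and to replace \eqref{classical} by a necessary and sufficient condition. To a spectral measure $F$ and a frequency $\xi$ we attach an explicit matrix $M_\xi(F)$ of moments of $F$ on the cube of half-side $L=\log(e+|\xi|)$ around $\xi$. It is indexed by the monomials of degree at most $n=\lceil mL\rceil$ in each variable. Under (C1) alone, and for an arbitrary $F_1$, the fields are locally equivalent if and only if
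\begin{equation}\label{test0}
\int_{|\xi|>k}\frac{1}{(n+1)^d}\tr\Big[\big(M_\xi(F_0)^{-1}M_\xi(F_1)-I\big)^2\Big]\,d\xi<\infty
\end{equation}
for all large $m$ and some $k$. Cubes of size $o(\log|\xi|)$ cannot decide the question. With larger cubes the criterion covers every non-quasianalytic lower bound and densities supported on a cone, and it settles the problem for every isotropic $F_0$. We also find the exact condition that must replace (C1) and (C2) if one keeps \eqref{classical}.

Two questions are not settled here. We do not treat equivalence on one prescribed domain. Also, for anisotropic measures that violate the condition \Cw{} of Section \ref{pr} at every scale, we obtain only the necessity of the criterion and a characterization of equivalence up to smooth noise.

Section \ref{pr} introduces the function spaces and proves growth bounds for their elements. Section \ref{mr} contains the main results. In Section \ref{app} we derive scalar tests and show that the logarithmic scale is optimal.

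\section{Preliminary}\label{pr}

A \emph{spectral measure} is a non-negative symmetric measure $F$ on $\R^d\setminus\{0\}$ with $\int\min(1,|\lambda|^2)\,dF<\infty$. The corresponding centered GRF has covariance $\int e_t\overline{e_s}\,dF$, where $e_t(\lambda)=e^{i\langle t,\lambda\rangle}-1$.

\begin{definition}
We write $F_0\sim F_1$, and call the two GRFs \emph{locally equivalent}, if their laws on every bounded subset of $\R^d$ are mutually absolutely continuous.
\end{definition}

Throughout, $\nu=F_1-F_0$, $\|\cdot\|_F$ is the norm of $L^2(F)$, and $\|\cdot\|=\|\cdot\|_{F_0}$. We put $\Pi_T=[-T,T]^d$ and $Q(\xi,r)=\xi+\Pi_r$. The constants $c,C>0$ may change from line to line.

Let $\E_T$ be the space of those Fourier transforms of complex measures on $\Pi_T$ that vanish at the origin, and let $\LL_T(F)$ be its closure in $L^2(F)$. Every $\phi\in\E_T$ is a limit, both pointwise and in every $L^2(F)$, of linear combinations of the $e_t$ with rational $t\in\Pi_T$. Multiplication by the Fourier transform of a measure on $\Pi_1$ maps $\E_T$ into $\E_{T+1}$.

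Let $\sigma$ be a signed measure with $\int\min(1,|\lambda|^2)\,d|\sigma|<\infty$. If the form $\int\phi\bar\psi\,d\sigma$ on $\E_T$ is bounded for $\|\cdot\|$, it defines a self-adjoint operator $A_\sigma$ on $\LL_T(F_0)$, and we let $N_T(\sigma)=\|A_\sigma\|_{\HS}\in[0,\infty]$ be its Hilbert--Schmidt norm. Otherwise we put $N_T(\sigma)=\infty$. The functional $N_T$ is countably subadditive, and it is monotone on non-negative measures. By the Feldman--H\'ajek theorem (see \cite[Theorem 3.1]{SX} and its proof), the fields are equivalent on $\Pi_T$ if and only if $N_T(\nu)<\infty$ and $I+A_\nu$ is injective.

We use two classical inequalities. If a polynomial $p$ has degree at most $n\ge1$ in each variable, its Legendre expansion gives
\begin{equation}\label{poly}
\sup_{z\in\mathbb C^d,\ |z|_\infty\le R}|p(z)|\le (CR)^{dn}\|p\|_{L^2(\Pi_1)},\qquad R\ge1.
\end{equation}
Next, let $E\subset\R^d$ have measure at least $c$ in every cube of some fixed size. By the Logvinenko--Sereda theorem \cite{LS}, $\int|u|^2\le C\int_E|u|^2$ for all $u\in L^2(\R^d)$ with spectrum in $\Pi_T$, where $C=C(E,T)$. Hence such $u$ satisfy
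\begin{equation}\label{LS}
|u(\xi+iy)|^2\le Ce^{C|y|}\int_E|u|^2\,d\lambda,\qquad \xi,y\in\R^d.
\end{equation}

\begin{definition}
A \emph{scale} is a non-decreasing function $\omega:[0,\infty)\to[1,\infty)$ such that $\omega(r)/r^2$ is non-increasing and $\log r\le\omega(r)\le r/(10\sqrt d)$ for large $r$. It is \emph{non-quasianalytic} if $\int_1^\infty\omega(r)r^{-2}dr<\infty$.
\end{definition}

The extreme examples are the \emph{logarithmic scale} $\log(e+r)$ and the \emph{linear scale} $\max\{1,r/(10\sqrt d)\}$. Every non-decreasing $\omega_0\ge0$ with $\int_1^\infty\omega_0(r)r^{-2}dr<\infty$ lies below a non-quasianalytic scale, namely $\log(e+r)+2\int_1^\infty\omega_0(rs)s^{-3}ds$.

We write $\omega(\xi)=\omega(|\xi|)$. The definition gives $\omega(\xi+\lambda)\le4\omega(\xi)+4\omega(\lambda)$ and, for large $|\xi|$,
\begin{equation}\label{slow}
\tfrac45\,\omega(\xi)\le\omega(\lambda)\le\tfrac54\,\omega(\xi)\qquad\text{for }\lambda\in Q_\xi:=Q(\xi,\omega(\xi)).
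\end{equation}
Our hypothesis on $F_0$ will be the following.
\begin{itemize}
\item[\Cw] For every $T$ there is $C_T$ such that $|\phi(\xi+iy)|\le e^{C_T(\omega(\xi)+|y|)}\|\phi\|$ for all $\phi\in\E_T$ and $\xi,y\in\R^d$.
\end{itemize}
Under \Cw, the elements of $\LL_T(F_0)$ are represented by entire functions obeying the same bound. By the Schwarz lemma,
\begin{equation}\label{schwarz}
|\phi(\lambda)|\le C_{T,k}\,|\lambda|\,\|\phi\|\qquad\text{for }|\lambda|\le k,\ \phi\in\E_T.
\end{equation}

For local equivalence, the injectivity condition is usually automatic; compare \cite[Theorem 20.13]{Zh} for $d=1$.

\begin{lemma}\label{FH}
Suppose that $F_0$ is absolutely continuous or satisfies \Cw. Then $F_0\sim F_1$ if and only if $N_T(\nu)<\infty$ for all $T$.
\end{lemma}

\begin{proof}
Assume that all $N_T(\nu)$ are finite and that $0\ne\phi\in\LL_T(F_0)$ lies in the kernel of $I+A_\nu$. If $\phi_j\in\E_T$ tend to $\phi$, then $\|\phi_j\|_{F_1}\to0$. This remains true after multiplication by $e^{i\langle t,\cdot\rangle}$. So the functions $e^{i\langle t,\cdot\rangle}\phi$, $t\in\Pi_1$, lie in the kernel of the non-negative operator $I+A_\nu$ on $\LL_{T+1}(F_0)$.

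These functions are linearly independent. Indeed, in the first case a non-zero trigonometric polynomial is non-zero $F_0$-almost everywhere, and in the second case its product with $\phi$ is a non-zero entire function and so has positive norm. This contradicts the compactness of $A_\nu$.
\end{proof}

The next two lemmas verify \Cw.

\begin{lemma}\label{lower}
Let $\omega$ be a non-quasianalytic scale. Suppose that for every $T$ there is $\eta$ with
\begin{equation}\label{real}
\int_{|\lambda|>\eta}|\phi|^2e^{-\eta\omega}\,d\lambda\le\eta\|\phi\|^2,\qquad\phi\in\E_T.
\end{equation}
Then \Cw{} holds. In particular, it holds if $F_0\ge e^{-\eta\omega}d\lambda$ outside a bounded set.
\end{lemma}

\begin{proof}
We may take $\eta\ge d$. Following Ingham \cite{In}, put $a_j=e2^{-j}$, $n_j=\lceil2\eta\,\omega(2^{j+1}\sqrt d)\rceil$ and
\[
g(z)=\prod_{l=1}^d\prod_{j\ge j_0}\Big(\frac{\sin a_jz_l}{a_jz_l}\Big)^{n_j},
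\]
where $j_0$ is so large that $\sum_{j\ge j_0}a_jn_j\le1$. Then $g$ is the Fourier transform of a probability measure on $\Pi_1$. Since $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}\min(1,1/|\zeta|)$, we have $|g(\lambda+iy)|\le e^{\sqrt d|y|-n_j}$ when $2^j\le|\lambda|_\infty<2^{j+1}$ and $j\ge j_0$. Hence $|g(\lambda+iy)|\le Ce^{\sqrt d|y|-2\eta\omega(\lambda)}$ everywhere.

Given $z=\xi+iy$, apply \eqref{LS} to $u=\phi\,g(\cdot-z)$ and $E=\{|\lambda|>\eta\}$. With \eqref{real} this gives
\[
|\phi(z)|^2\le Ce^{C|y|}\|\phi\|^2\sup_\lambda e^{\eta\omega(\lambda)-4\eta\omega(\lambda-\xi)}\le Ce^{C|y|+4\eta\omega(\xi)}\|\phi\|^2.\qedhere
\]
\end{proof}

Let $\mu$ be a spectral measure on $\R$, and let $U$ be a non-empty open subset of the unit sphere, with normalized surface measure $d\theta$. Denote by $\mu_U$ the image of $\mu(dr)\,d\theta$ under $(r,\theta)\mapsto r\theta$. Every isotropic spectral measure has this form, with $U$ the whole sphere. The following lemma is a version of Krein's alternative (see \cite{DM}, and \cite{Pt} for related results in $\R^d$). We include a proof in the form that we need.

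\begin{lemma}\label{krein}
\textup{(i)} If $F_0\ge\mu_U$ and $\LL_T(\mu)\ne L^2(\mu)$ for every $T$, then $F_0$ satisfies \Cw{} for the linear scale.

\textup{(ii)} If $F_0$ is isotropic and $\LL_T(F_0)\ne L^2(F_0)$ for every $T$, the same conclusion holds.
\end{lemma}

\begin{proof}
(i) We first work on the line. Choose $u$ with $\|u\|_\mu=1$ and $\int\phi u\,d\mu=0$ for all $\phi\in\E_T$. Let $\phi\in\E_T$ and $\|\phi\|_\mu\le1$. For non-real $z$, the function
\[
r\mapsto z\,\frac{\phi(r)-\phi(z)}{r-z}-\phi(z)=\frac{z\phi(r)-r\phi(z)}{r-z}
\]
belongs to $\E_T$. Integrating it against $u\,d\mu$ gives
\[
|\phi(z)G(z)|\le\frac{|z|}{|\operatorname{Im}z|},\qquad G(z)=\int\frac{ru(r)}{r-z}\,\mu(dr).
\]
The function $G$ is the Cauchy transform of a non-zero measure. So it is of bounded type in both half-planes and is not identically zero in one of them. On the corresponding line $\operatorname{Im}z=\pm1$, therefore, $\log^+|\phi|$ has a Poisson integrable majorant independent of $\phi$.

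On either side of this line, $\log^+|\phi|$ is at most the Poisson integral of the majorant plus $T$ times the distance to the line. For $R\ge1$, the integral of $|y|/((x-t)^2+y^2)$ over $x^2+y^2<R^2$ is at most $CR^3/(1+t^2)$. So the mean of $\log^+|\phi|$ over $|z|<R$ is at most $CR$. Subharmonicity gives $|\phi(z)|\le e^{C(1+|z|)}$.

Now let $\phi\in\E_T$ on $\R^d$, with homogeneous expansion $\sum_{j\ge1}\phi_j$. Apply the bound just proved to $r\mapsto\phi(r\theta)$, with $T\sqrt d$ in place of $T$. Cauchy's estimate gives $|\phi_j(\theta)|\le(C/j)^j\|\phi(\cdot\,\theta)\|_\mu$, and hence $\|\phi_j\|_{L^2(U)}\le(C/j)^j\|\phi\|$. By homogeneity and \eqref{poly}, used on a cube inside $\{r\theta:0<r<1,\ \theta\in U\}$, we get $|\phi_j(z)|\le(C|z|/j)^j\|\phi\|$. Summing over $j$ yields $|\phi(z)|\le e^{C|z|}\|\phi\|$.

(ii) Write $F_0=\mu_U$ with $U$ the sphere. By (i), it is enough to exclude $\LL_T(\mu)=L^2(\mu)$. In that case the functions $\cos(t|\lambda|)-1$, $|t|\le T$, span a dense subspace of the radial functions in $L^2(F_0)$. Let $\psi$ be the Fourier transform of a smooth function supported in $\Pi_1$. By the Paley--Wiener theorem, $(\cos(t|\lambda|)-1)\psi\in\E_{T+1}$. Thus $1_{\{a\le|\lambda|\le b\}}\psi\in\LL_{T+1}(F_0)$ for $0<a<b$. Such $\psi$ approximate all polynomials, and hence all continuous functions, uniformly on the annulus. So $\LL_{T+1}(F_0)=L^2(F_0)$, a contradiction.
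\end{proof}

By Lemma \ref{lower}, part (i) applies to $\mu=c|r|^{-\eta}1_{\{|r|>k\}}dr$ with $\eta>1$. So \Cw{} holds for the linear scale when the bound in (C1) is assumed only on an open cone.

\section{Main Results}\label{mr}

Fix a scale $\omega$. For an integer $m\ge1$ and large $|\xi|$, put
\[
L=\omega(\xi),\qquad n=\lceil mL\rceil,\qquad x=\frac{\lambda-\xi}{L},\qquad W(x)=\prod_{l=1}^d(1-x_l^2)^n.
\]
The \emph{local moment matrix} of a measure $\sigma$ is
\[
M_\xi(\sigma)=\Big(\int_{Q_\xi}x^{\alpha+\beta}\,W(x)^2\,\sigma(d\lambda)\Big)_{\alpha,\beta\in\{0,\dots,n\}^d}.
\]
For a general $F_0$ the matrix $M_\xi(F_0)$ may be singular, so we regularize it and define
\[
\Delta_m(\xi)=\frac1{(n+1)^d}\tr\Big[\big(M_\xi(F_0+e^{-n}d\lambda)^{-1}M_\xi(F_1-F_0)\big)^2\Big].
\]
Our criterion is
\begin{equation}\label{test}
\text{for every $m$ there is $k$ such that}\quad\int_{|\xi|>k}\Delta_m(\xi)\,d\xi<\infty.
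\end{equation}

To interpret it, let $V_\xi$ be the space of functions $p(x)W(x)1_{Q_\xi}(\lambda)$, where $p$ has degree at most $n$ in each variable. Give it the norm $\|v\|_\xi^2=\int|v|^2(dF_0+e^{-n}d\lambda)$. If $D_\xi$ is the self-adjoint operator of the form $\int v\overline{v'}\,d\nu$ on $V_\xi$, then
\[
\Delta_m(\xi)=(n+1)^{-d}\|D_\xi\|_{\HS}^2.
\]
We write $\varepsilon_\xi=e^{-(d+1)L}$, so that $\varepsilon_\xi\le|\xi|^{-d-1}$.

The proof rests on two approximation lemmas, which pass from $V_\xi$ to $\E_T$ and back. Their errors are exponentially small in $L$, and this is what makes regularity of $F_0$ unnecessary.

\begin{lemma}\label{toE}
For every spectral measure $F$ and every $m$ there is $T$ such that, for all large $|\xi|$, some linear map $S_\xi:V_\xi\to\E_T$ satisfies $\|v-S_\xi v\|_F\le\varepsilon_\xi\|v\|_\xi$.
\end{lemma}

\begin{proof}
Let $v=pW1_{Q_\xi}$ and $\|v\|_\xi\le1$. Since $W\ge(3/4)^{dn}$ on $\Pi_{1/2}$, we have $\|p\|_{L^2(\Pi_{1/2})}\le C^n$. By \eqref{poly}, $|pW|\le C^n$ for complex $|z|_\infty\le2$. Hence $|\partial_l^n(pW)|\le n!\,C^n$ on $\Pi_1$.

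The polynomial $pW$ vanishes to order $n$ at $x_l=\pm1$. So $n$ integrations by parts show that $\hat v(t)=(2\pi)^{-d}\int ve^{-i\langle t,\lambda\rangle}d\lambda$ satisfies
\[
|\hat v(t)|\le L^dC^nn!\,(L|t|_\infty)^{-n}\le(C_1m/|t|_\infty)^n,\qquad C_1=C_1(d)\ge1.
\]
As $v$ is continuous and $v(0)=0$, Fourier inversion gives $v=\int e_t\,\hat v(t)\,dt$ at every point. Take $T=e^{d+2}C_1m$ and $S_\xi v=\int_{\Pi_T}e_t\,\hat v(t)\,dt$. Since $\|e_t\|_F\le C|t|_\infty$ for $|t|_\infty\ge1$,
\[
\|v-S_\xi v\|_F\le C\int_{|t|_\infty>T}|t|_\infty\Big(\frac{C_1m}{|t|_\infty}\Big)^ndt\le CT^{d+1}e^{-(d+2)n}.
\]
This is at most $\varepsilon_\xi$ for large $|\xi|$.
\end{proof}

\begin{lemma}\label{toV}
Let $C_0\ge1$ and $\delta=e^{-8d-2}/(10(C_0+1))$. Let $|\xi|$ be large, and let $\chi$ be a smooth function supported in $Q(\xi,\delta L)$ with
\begin{equation}\label{cut}
|\partial_l^r\chi|\le(C_0\delta m)^r,\qquad1\le l\le d,\quad0\le r\le\delta^2n.
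\end{equation}
Then there is a linear map $R$ from the entire functions to $V_\xi$ such that
\[
\sup_{\R^d}|\chi\phi-R\phi|\le e^{-\delta^2n}\sup_{z\in\mathbb C^d,\ |z-\xi|_\infty\le L}|\phi(z)|.
\]
\end{lemma}

\begin{proof}
We work in the variable $x$ and assume that the last supremum is $1$. Put $s=\lfloor\delta^2n\rfloor$ and $\Phi=e^{8d\delta^2n}$. On the complex polydisc of radius $2\delta$ we have $|\phi/W|\le(1-4\delta^2)^{-dn}\le\Phi$. So for $r\le s$, on $\Pi_\delta$,
\[
|\partial_l^r(\phi/W)|\le\Phi\,r!\,\delta^{-r}\le\Phi(\delta n)^r.
\]
In the variable $x$, \eqref{cut} gives $|\partial_l^r\chi|\le(C_0\delta n)^r$. By Leibniz's rule, the function $u=\chi\phi/W$, extended by zero, satisfies $|u|\le\Phi$ and $|\partial_l^su|\le\Phi((C_0+1)\delta n)^s$.

Expand $u=\sum_{q\in\mathbb Z^d}c_qe^{i\langle q,x\rangle}$ on $\Pi_\pi$. Then $|c_q|\le\Phi$, and for $s\ge d+1$,
\[
\sum_{|q|_\infty>n/10}|c_q|\le\Phi e^{-(8d+2)s}\sum_{|q|_\infty>n/10}\Big(\frac{n}{10|q|_\infty}\Big)^{s}\le Cn^de^{-2\delta^2n}.
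\]
Discard these terms. In the others, replace each factor $e^{iq_lx_l}$ by its Taylor polynomial of degree $n$. On $[-1,1]$ this changes the factor by at most $(n/10)^{n+1}/(n+1)!\le e^{-n}$. The resulting polynomial $p$ depends linearly on $\phi$, and for large $n$ it satisfies
\[
|u-p|\le Cn^d\big(e^{-2\delta^2n}+\Phi e^{-n}\big)\le e^{-\delta^2n}\quad\text{on }\Pi_1.
\]
Since $0\le W\le1$ there, we may take $R\phi=pW1_{Q_\xi}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $F_0,F_1$ be spectral measures and let $\omega$ be a scale.
\begin{itemize}
\item[\textup{(i)}] If $F_0\sim F_1$, then \eqref{test} holds.
\item[\textup{(ii)}] If $F_0$ satisfies \Cw{} and \eqref{test} holds, then $F_0\sim F_1$. It is enough that the integral in \eqref{test} be finite for arbitrarily large $m$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Fix $m$, put $F=F_0+F_1$, and take $T$ and $S_\xi$ from Lemma \ref{toE}. The operator $A=A_\nu$ on $\LL_T(F_0)$ is Hilbert--Schmidt, and $\|\phi\|_F\le C\|\phi\|$ on $\E_T$. If $\|v\|_\xi\le1$, then $\|S_\xi v\|\le2$, so $\|S_\xi v\|_F$ and $\|v\|_F$ are bounded uniformly in $\xi$. Since $|\nu|\le F$, the operator norm of $D_\xi-S_\xi^*AS_\xi$ is at most $C\varepsilon_\xi$. As $\dim V_\xi=(n+1)^d$, we obtain
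\[
\Delta_m(\xi)\le C\varepsilon_\xi^2+CL^{-d}\|S_\xi^*A\|_{\HS}^2.
\]
Functions in $V_\xi$ vanish outside $Q_\xi$, so $\|S_\xi^*\phi\|_\xi\le\|1_{Q_\xi}\phi\|+\varepsilon_\xi\|\phi\|$. For an orthonormal basis $(\phi_j)$ of $\LL_T(F_0)$ it follows that
\[
\Delta_m(\xi)\le C\varepsilon_\xi^2+C\omega(\xi)^{-d}\sum_j\int_{Q_\xi}|A\phi_j|^2\,dF_0.
\]
By \eqref{slow}, $\int_{|\xi|>k}\omega(\xi)^{-d}1_{Q_\xi}(\lambda)\,d\xi$ is bounded in $\lambda$ when $k$ is large. Hence $\int_{|\xi|>k}\Delta_m\le C+C\|A\|_{\HS}^2<\infty$.

(ii) Fix $T$. By Lemma \ref{FH}, it suffices to show that $N_T(\nu)<\infty$. By \Cw{} and \eqref{slow}, there is $b>0$ such that, for large $|\xi|$,
\[
|\phi(z)|\le e^{b\omega(\xi)}\|\phi\|\qquad\text{for }\phi\in\E_T,\ |z-\xi|_\infty\le\omega(\xi).
\]
Let $\delta$ be as in Lemma \ref{toV}, for a constant $C_0=C_0(d)$ found in Step 1. Choose $m$ with $\delta^2m\ge2b+d+1$ for which $\Delta_m$ is integrable at infinity. Then choose $k$ large.

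\emph{Step 1: a partition of unity.} Put $a(\zeta)=\delta\omega(\zeta)/10$. Take a maximal family $(\zeta_j)_{j\ge1}$ in $\{|\zeta|\ge k\}$ for which the cubes $Q(\zeta_j,a_j)$, $a_j=a(\zeta_j)$, are disjoint. If $Q(\zeta,5a(\zeta))$ meets $Q(\zeta',5a(\zeta'))$, then $a(\zeta')\le2a(\zeta)$ by \eqref{slow}. Therefore the cubes $Q(\zeta_j,3a_j)$ cover $\{|\lambda|\ge k\}$. By comparing volumes, each $Q(\zeta_j,5a_j)$ meets at most $C(d)$ of the cubes $Q(\zeta_{j'},5a_{j'})$; call these indices $j'$ the neighbors of $j$.

Choose $\xi_j\in Q(\zeta_j,a_j)$ at which $\Delta_m$ does not exceed its mean over this cube. Write $L_j,n_j,\varepsilon_j,V_j,D_j$ for the objects attached to $\xi_j$. Then
\begin{equation}\label{sums}
\sum_j\|D_j\|_{\HS}^2\le C\sum_ja_j^d\,\Delta_m(\xi_j)<\infty,\qquad\sum_j\varepsilon_j\le C\sum_j|\zeta_j|^{-d-1}<\infty.
\end{equation}

We use Ehrenpreis' cutoff functions \cite[Section 1.4]{Ho}. Put $\ell_j=\lceil10\delta^2m\,\omega(\zeta_j)\rceil$. Let $\theta_j$ be the convolution of $1_{Q(\zeta_j,4a_j)}$ with $\ell_j$ copies of a fixed smooth probability density on $\Pi_1$, rescaled to $\Pi_{a_j/\ell_j}$. Then $0\le\theta_j\le1$, $\theta_j=1$ on $Q(\zeta_j,3a_j)$, and $\theta_j$ is supported in $Q(\zeta_j,5a_j)\subset Q(\xi_j,\delta L_j)$. Placing one derivative on each of $r$ factors gives
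\[
|\partial_l^r\theta_j|\le(C\ell_j/a_j)^r\le(200C\delta m)^r,\qquad r\le\ell_j,
\]
with $C=C(d)$. Define
\[
\chi_j=\theta_j\prod_{j'<j}(1-\theta_{j'}^2)\quad(j\ge1),\qquad\chi_0=\prod_{j\ge1}(1-\theta_j^2).
\]
Then $\chi_0+\sum_{j\ge1}\chi_j\theta_j=1$, and $\chi_0$ vanishes for $|\lambda|\ge k$. For each neighbor $j'$ of $j$ we have $n_j\le5m\,\omega(\zeta_{j'})$, so $\delta^2n_j\le\ell_{j'}$. By Leibniz's rule, $\chi_j$ and $\theta_j$ satisfy \eqref{cut} at $\xi_j$ with a constant $C_0$ that depends only on $d$, and not on $\delta$ or $m$.

\emph{Step 2: approximation.} Lemma \ref{toV} gives linear maps $R_j,R_j':\E_T\to V_j$ with
\begin{equation}\label{err}
|\chi_j\phi-R_j\phi|,\ |\theta_j\phi-R_j'\phi|\le\varepsilon_je^{-bL_j}\|\phi\|.
\end{equation}
The four functions $\chi_j\phi,\theta_j\phi,R_j\phi,R_j'\phi$ vanish outside $Q_{\xi_j}$ and are bounded by $2e^{bL_j}\|\phi\|$. Also $e^{2bL_j-n_j}\le\varepsilon_j^2$. Hence
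\[
\|R_j\phi\|_{\xi_j}^2\le2\|\theta_j\phi\|^2+\big(2F_0(Q_{\xi_j})+4(2L_j)^d\big)\varepsilon_j^2\|\phi\|^2\le2\|\theta_j\phi\|^2+C\varepsilon_j\|\phi\|^2,
\]
and the same bound holds for $R_j'$. Since $\sum_j\theta_j^2\le C$, the maps $R=(R_j)$ and $R'=(R_j')$ are bounded from $\LL_T(F_0)$ to $\bigoplus_jV_j$.

\emph{Step 3: summation.} For $\phi,\psi\in\E_T$ write
\[
\int\phi\bar\psi\,d\nu=\sum_{j\ge1}\int R_j\phi\,\overline{R_j'\psi}\,d\nu+\int\chi_0\phi\bar\psi\,d\nu+\sum_{j\ge1}B_j(\phi,\psi),
\]
where
\[
B_j(\phi,\psi)=\int\Big[(\chi_j\phi-R_j\phi)\,\overline{\theta_j\psi}+R_j\phi\,\overline{(\theta_j\psi-R_j'\psi)}\Big]d\nu.
\]
The first sum is the form of $R'^*(\bigoplus_jD_j)R$, which is Hilbert--Schmidt by \eqref{sums}.

For the other terms, suppose that linear maps $U,U'$ satisfy $|U\phi|\le u\|\phi\|$ and $|U'\phi|\le u'\|\phi\|$ pointwise. Then $\int U\phi\,\overline{U'\psi}\,d\nu$ is an integral of forms of rank one, so its Hilbert--Schmidt norm is at most $\int uu'\,d|\nu|$. By \eqref{schwarz}, the term with $\chi_0$ thus has norm at most $C\int_{|\lambda|\le k}|\lambda|^2d|\nu|<\infty$. By \eqref{err}, $B_j$ has norm at most $3\varepsilon_j|\nu|(Q_{\xi_j})\le C\varepsilon_j$, and these norms are summable. So $N_T(\nu)<\infty$.
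\end{proof}

Under a lower bound on $F_0$, the regularization can be dropped. The next theorem applies under (C1), with the logarithmic scale.

\begin{thm}\label{C1}
Let $\omega$ be a non-quasianalytic scale, and suppose that $F_0\ge e^{-\eta\omega}d\lambda$ outside a bounded set, for some $\eta>0$. Let $F_1$ be any spectral measure. Then $F_0\sim F_1$ if and only if \eqref{test0} holds for all large $m$.
\end{thm}

\begin{proof}
Lemma \ref{lower} gives \Cw. For $m\ge2\eta$ and large $|\xi|$ we have $F_0\le F_0+e^{-n}d\lambda\le2F_0$ on $Q_\xi$. The integrand in \eqref{test0} therefore lies between $\Delta_m$ and $4\Delta_m$, and Theorem \ref{main} applies.
\end{proof}

For isotropic $F_0$ no further hypothesis is needed. When $d=1$, this covers every pair of spectral measures.

\begin{thm}\label{iso}
Let $F_0$ be an isotropic spectral measure and let $F_1$ be any spectral measure.
\begin{itemize}
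\item[\textup{(i)}] If $\LL_T(F_0)\ne L^2(F_0)$ for every $T$, then $F_0\sim F_1$ if and only if \eqref{test} holds for the linear scale.
\item[\textup{(ii)}] Otherwise, $F_0\sim F_1$ if and only if $F_1=(1+h)F_0$, where $h>-1$, $h$ vanishes off the atoms of $F_0$, and $\sum_\lambda h(\lambda)^2<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{krein} and Theorem \ref{main}.

In (ii) the field is determined by its values on a cube, and the condition is the classical one for observation on all of $\R^d$. Suppose that $F_0\sim F_1$. For large $T$ the operators $A_\nu$ act on $L^2(F_0)$ and coincide. This common operator commutes with multiplication by each $e^{i\langle t,\cdot\rangle}$, so it is multiplication by a bounded function $h$. For each $s$, the finite measures $|e_s|^2F_1$ and $|e_s|^2(1+h)F_0$ then have the same Fourier transform. Hence $F_1=(1+h)F_0$.

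Finally, multiplication by $h$ is Hilbert--Schmidt exactly when $h$ is carried by the atoms and is square summable. Multiplication by $1+h\ge0$ is injective exactly when $h>-1$. This gives both implications.
\end{proof}

For non-quasianalytic scales, \Cw{} is exactly the range in which \eqref{test} characterizes local equivalence. Outside this range, \eqref{test} characterizes equivalence in the presence of arbitrarily smooth independent noise.

\begin{proposition}\label{exact}
Let $\omega$ be a non-quasianalytic scale and let $F_0$ be any spectral measure.
\begin{itemize}
\item[\textup{(i)}] Condition \eqref{test} implies $F_0\sim F_1$ for every $F_1$ if and only if $F_0$ satisfies \Cw.
\item[\textup{(ii)}] For every $F_1$, \eqref{test} holds if and only if $F_0+e^{-\eta\omega}d\lambda\sim F_1+e^{-\eta\omega}d\lambda$ for all $\eta>d$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Sufficiency is Theorem \ref{main}. If \Cw{} fails, Lemma \ref{lower} gives $T$, functions $\phi_j\in\E_T$ and radii $r_j$ with
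\[
\int_{j<|\lambda|<r_j}|\phi_j|^2e^{-j\omega}\,d\lambda>j\|\phi_j\|^2,\qquad j\ge1.
\]
The even function $f=\sum_j1_{\{j<|\lambda|<r_j\}}e^{-j\omega}$ is $O(e^{-N\omega})$ for every $N$. For $F_1=F_0+f\,d\lambda$ we have $0\le D_\xi\le e^n\sup_{Q_\xi}f=O(|\xi|^{-d})$, so \eqref{test} holds. But the form of $\nu$ is unbounded on $\E_T$, so $F_0\not\sim F_1$.

(ii) Adding $e^{-\eta\omega}d\lambda$ to both measures does not increase $\Delta_m$, and it ensures \Cw. This gives one implication. For the other, given $m$, take $\eta=3m+d$. Then $e^{-\eta\omega}\le e^{-n}$ on $Q_\xi$, so the addition changes $\Delta_m$ by a factor of at most $4$. Now apply Theorem \ref{main}(i).
\end{proof}

We return to \eqref{classical}. Let $F_0$ have an almost everywhere positive density $f_0$, and put
\[
K_T(\lambda)=\sup\{|\phi(\lambda)|^2:\phi\in\E_T,\ \|\phi\|\le1\}\in[0,\infty].
\]
Then $K_T=\sum_j|\phi_j|^2$, where the basis $(\phi_j)$ is obtained by orthonormalizing the $e_t$ with rational $t\in\Pi_T\setminus\{0\}$. Under (C1), $K_T$ is the diagonal of the reproducing kernel used in \cite{vZ08,SX}. Testing with $e_t$, $t=\pi\lambda/|\lambda|^2$, shows that $K_T(\lambda)\to\infty$ as $|\lambda|\to\infty$.

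For $q\in\mathbb Z^d$ let $I_q=q+[0,1)^d$, and for $\sigma\ge0$ let
\[
\kappa_T(\sigma)^2=\sum_q\Big(\int_{I_q}K_T\,d\sigma\Big)^2.
\]
The next lemma is modeled on the trace ideal criteria of Luecking \cite{Lu} and Rochberg \cite{Ro}. Allowing $T$ to change makes it valid for an arbitrary weight.

\begin{lemma}\label{cubes}
Let $\sigma\ge0$. Then $N_T(\sigma)\le C\kappa_{T+1}(\sigma)$. If $\beta_T:=\sup_qN_T(1_{I_q}F_0)$ is finite, then also $\kappa_T(\sigma)\le C\beta_TN_{T+1}(\sigma)$.
\end{lemma}

\begin{proof}
In each inequality we may assume that the right side is finite. Then $1_{I_q}\sigma$ defines a bounded operator $A_q\ge0$ on $\LL_{T+1}(F_0)$. Let $J_q:\LL_T(F_0)\to\LL_{T+1}(F_0)$ be multiplication by $g_q(\lambda)=\prod_l\sin(\lambda_l-q_l)/(\lambda_l-q_l)$. We have $g_q\ge c$ on $I_q$ and $\sum_qg_q^2\le C$. So $J=(J_q)$ is bounded and
\[
0\le A_\sigma\le CJ^*\Big(\bigoplus_qA_q\Big)J.
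\]
Since $\|A_q\|_{\HS}\le\tr A_q=\int_{I_q}K_{T+1}\,d\sigma$, the first inequality follows.

For the second, note that
\[
\int_{I_q}K_T\,d\sigma\le C\tr(J_q^*A_qJ_q)\le C\|A_q\|_{\HS}\|J_q^*J_q\|_{\HS}.
\]
Here $\|J_q^*J_q\|_{\HS}=N_T(g_q^2F_0)\le\beta_T\sum_{q'}\sup_{I_{q'}}g_q^2\le C\beta_T$. Finally, $\sum_q\|A_q\|_{\HS}^2\le N_{T+1}(\sigma)^2$, because $\tr(A_qA_{q'})\ge0$.
\end{proof}

\begin{thm}\label{range}
For an almost everywhere positive spectral density $f_0$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $F_0\sim F_1$ for every spectral density $f_1$ that satisfies \eqref{classical}.
\item[\textup{(ii)}] For every $T$, the function $K_T(\lambda)/|\lambda|^2$ is bounded on bounded sets, and
\[
\limsup_{|q|\to\infty}\int_{I_q}(K_Tf_0)^2\,d\lambda<\infty.
\]
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii) and \eqref{classical}. Each term of $\kappa_T(|\nu|)^2$ is finite. For large $|q|$ it is at most $C\int_{I_q}(f_1/f_0-1)^2$, by the Cauchy--Schwarz inequality. Lemma \ref{cubes}, applied to $\nu^+$ and $\nu^-$, and Lemma \ref{FH} give (i).

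Assume (i). Call $h\ge0$ admissible if it is square integrable at infinity and $\int\min(1,|\lambda|^2)\,h\,dF_0<\infty$. Applying (i) to $(1+h(\lambda)+h(-\lambda))f_0$ shows that $N_T(hF_0)<\infty$ for all such $h$ and all $T$.

First take $hf_0=u/|\lambda|^2$, with $u\ge0$ integrable and supported in an open ball. The integrals $\int|\phi|^2|\lambda|^{-2}u\,d\lambda$ are bounded over $\phi\in\E_T$, $\|\phi\|\le1$. By the uniform boundedness principle, $K_T/|\lambda|^2$ is bounded on the ball.

Next, $\beta_T<\infty$. Otherwise there are distinct $q_j$ with $N_T(1_{I_{q_j}}F_0)\ge4^j$, and $h=\sum_j2^{-j}1_{I_{q_j}}$ gives a contradiction. By Lemma \ref{cubes}, $\kappa_T(hF_0)<\infty$ for all admissible $h$.

Suppose that the upper limit in (ii) is infinite. Choose distinct $q_j$ such that $\int_{I_{q_j}}(K_Tf_0)^2>4^j$ and $K_T\ge2^j$ on $I_{q_j}$. By duality there are $h_j\ge0$, supported in $I_{q_j}$, with $\|h_j\|_{L^2(d\lambda)}\le2^{-j}$ and $\int h_jK_T\,dF_0=1$. Then $\int h_j\,dF_0\le2^{-j}$. So $h=\sum_jh_j$ is admissible, while $\kappa_T(hF_0)=\infty$. This contradiction proves (ii).
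\end{proof}

Under (C1) and (C2), Proposition 2.1 and Lemma 3.1 of \cite{SX} give (ii), with $K_Tf_0$ even bounded at infinity. Thus Theorem \ref{range} contains \cite[Theorem 3.6]{SX} and determines how far its hypotheses can be relaxed.

\section{Application}\label{app}

In this section $\omega$ is the logarithmic scale. We begin with a scalar test that requires no regularity of $f_0$.

\begin{thm}\label{scalar}
Let $f_0,f_1$ be spectral densities, with $f_0$ satisfying \textup{(C1)}. Let $\underline h(\xi)$ and $\overline h(\xi)$ be the essential infimum and supremum of $h=f_1/f_0-1$ on $Q_\xi$.
\begin{itemize}
\item[\textup{(i)}] If $\max(|\underline h|,|\overline h|)$ is square integrable at infinity, then $F_0\sim F_1$.
\item[\textup{(ii)}] If $F_0\sim F_1$, then $\operatorname{dist}(0,[\underline h,\overline h])$ is square integrable at infinity.
\end{itemize}
In particular, if $\overline h-\underline h$ is square integrable at infinity, then \eqref{classical} is necessary and sufficient for $F_0\sim F_1$.
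\end{thm}

\begin{proof}
The eigenvalues of $M_\xi(F_0)^{-1}M_\xi(F_1)-I$ are values of the quotient $\int|v|^2h\,dF_0/\int|v|^2dF_0$ on $V_\xi$, so they lie in $[\underline h(\xi),\overline h(\xi)]$. The integrand in \eqref{test0} is their mean square, and Theorem \ref{C1} gives (i) and (ii). The last claim follows because $\underline h\le h\le\overline h$ almost everywhere.
\end{proof}

Next we make Theorem \ref{range} explicit when the masses of the unit cubes vary regularly. A function $w>0$ is \emph{temperate} if $w(\lambda)\le C(1+|\lambda-\xi|)^Nw(\xi)$ for some $C,N$ and all $\lambda,\xi$.

\begin{thm}\label{RH}
Let $f_0$ be an almost everywhere positive spectral density with $F_0(I_q)\asymp w(q)$ for large $|q|$, where $w$ is temperate. Then \eqref{classical} implies $F_0\sim F_1$ for every $f_1$ if and only if
\begin{equation}\label{rh}
\int_{I_q}f_0^2\,d\lambda\le C\Big(\int_{I_q}f_0\,d\lambda\Big)^2\qquad\text{for large }|q|.
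\end{equation}
Suppose that \eqref{rh} holds, and let $X$ and $Y$ be independent GRFs with spectral measures $F_0$ and $F_Y$, where $F_Y$ is arbitrary. Then $X$ and $X+Y$ are locally equivalent if and only if
\begin{equation}\label{mix}
\sum_{|q|>k}\Big(\frac{F_Y(I_q)}{F_0(I_q)}\Big)^2<\infty\qquad\text{for some }k.
\end{equation}
\end{thm}

\begin{proof}
Let $g$ be a Schwartz function with spectrum in $\Pi_1$ and $g(0)=1$. For large $|\xi|$ put $t=\pi\xi/|\xi|^2$ and $\phi=e_t\,g(\cdot-\xi)\in\E_2$. Then $|\phi(\xi)|=2$ and $\|\phi\|^2\le C\sum_qw(q)\sup_{I_q}|g(\cdot-\xi)|^2\le Cw(\xi)$. So $K_T\ge c/w$ at infinity for $T\ge2$. Hence condition (ii) of Theorem \ref{range} implies \eqref{rh}.

Conversely, assume \eqref{rh}. By the Cauchy--Schwarz inequality, for large $|q|$ we have $f_0\ge F_0(I_q)/2$ on a subset of $I_q$ of measure at least $c$. Let $E$ be the union of these subsets. By \eqref{LS}, for $\phi\in\E_T$ and all $\xi$,
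\[
|\phi(\xi)|^2\le C\int_E|\phi\,g(\cdot-\xi)|^2\,d\lambda\le C\|\phi\|^2/w(\xi).
\]
Thus $K_T\le C/w$. As $1/w$ grows at most polynomially, \eqref{real} holds, and so does \eqref{schwarz}. This proves condition (ii) of Theorem \ref{range}.

It also gives $\beta_T\le\sup_q\int_{I_q}K_T\,dF_0<\infty$. By Lemmas \ref{FH} and \ref{cubes}, $F_0\sim F_0+F_Y$ if and only if $\kappa_T(F_Y)<\infty$ for all $T$. By the bounds on $K_T$, this is \eqref{mix}.
\end{proof}

For example, let $f_0(\lambda)=|\sin\lambda_1|^a(1+|\lambda|)^{-d-1}$ with $a>-1$. Then \eqref{classical} is sufficient for local equivalence exactly when $a>-1/2$. For $a<0$, (C1) holds and (C2) fails. So (C2) is not necessary in \cite[Theorem 3.6]{SX}, but it cannot simply be deleted.

The anisotropic densities of \cite[Section 4]{SX} are comparable at infinity to the temperate functions $(1+\sum_j|\lambda_j|^{\beta_j})^{-\gamma}$. For these densities, \eqref{mix} replaces the sufficient conditions of \cite[Theorems 4.1 and 4.2]{SX} by one necessary and sufficient condition, valid for every added field.

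Finally, we show that the logarithmic scale cannot be reduced. Part (i) below concerns Theorem \ref{scalar}. Part (ii) shows that no criterion under (C1) can depend only on the densities on those cubes $Q(\xi,\rho(|\xi|))$ where they differ.

\begin{thm}\label{sharp}
Let $\rho\ge1$ be non-decreasing with $\rho(r)=o(\log r)$, and put $Q'_\xi=Q(\xi,\rho(|\xi|))$.
\begin{itemize}
\item[\textup{(i)}] There are spectral densities $f_0,f_1$ satisfying \textup{(C1)} such that $\int\sup_{Q'_\xi}(f_1/f_0-1)^2\,d\xi<\infty$ but $F_0\not\sim F_1$.
\item[\textup{(ii)}] There are spectral densities $f_0,f_1$ satisfying \textup{(C1)}, and a spectral density $f$ vanishing on every $Q'_\xi$ that meets $\{f_0\ne f_1\}$, such that $F_0\not\sim F_1$ but $F_0+f\,d\lambda\sim F_1+f\,d\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Choose points $\xi_j$, with $|\xi_1|$ large and $|\xi_{j+1}|\ge4|\xi_j|$, such that $r_j=\rho(2|\xi_j|)$ and $L_j=\log|\xi_j|$ satisfy $r_j\le L_j/j^2$. Put
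\[
B_j=Q(\xi_j,r_j),\qquad B=\bigcup_j\pm B_j,\qquad B^*=\bigcup_j\pm Q(\xi_j,3r_j),\qquad w=(1+|\lambda|)^{-d-2}.
\]
Every $Q'_\xi$ that meets $B_j$ lies in $Q(\xi_j,3r_j)$. We use Theorem \ref{C1}, with $m$ fixed and $j$ large.

(i) Let $\ell_j=\lceil jr_j\rceil$ and $h_j=(j\ell_j^d)^{-1/2}$. Put $f_0=w(1+|\lambda|1_B)$. Let $f_1=(1+h_j)f_0$ on $\pm B_j$ and $f_1=f_0$ elsewhere. The integral in (i) is at most $C\sum_jh_j^2r_j^d\le C\sum_jj^{-d-1}<\infty$.

Let $|\xi-\xi_j|\le cL_j$, where $c=c(m,d)$ is so small that $B_j\subset Q_\xi$ and $W^2\ge e^{-L_j/4}$ on $B_j$. Let $v=pW1_{Q_\xi}$, where $p$ has degree at most $\ell_j\le n$ in each variable. Since $\ell_j\log(CL_j/r_j)=o(L_j)$, inequality \eqref{poly} on $B_j$ gives
\[
\int_{Q_\xi}|v|^2d\lambda\le e^{o(L_j)}\int_{B_j}|p|^2d\lambda\le e^{L_j/2}\int_{B_j}|v|^2d\lambda.
\]
On $B_j$ we have $|\lambda|\asymp e^{L_j}$, so $B_j$ carries at least half of $\int|v|^2dF_0$. By the minimax principle, $M_\xi(F_0)^{-1}M_\xi(F_1)-I$ has at least $\ell_j^d$ eigenvalues not smaller than $h_j/2$. These $\xi$ contribute at least $c\,h_j^2\ell_j^d=c/j$ to \eqref{test0}, which therefore diverges.

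(ii) Put $f_0=w$, $f_1=w(1+1_B)$ and $f=|\lambda|w\,1_{\R^d\setminus B^*}$. Each $B_j$ contains some $I_q$, so $F_0\not\sim F_1$ by \eqref{mix}.

For the second pair, the integrand in \eqref{test0} vanishes unless $Q_\xi$ meets some $\pm B_j$. For each $j$, such $\xi$ form a set of measure $O(L_j^d)$. We use the $L^2$ Remez inequality \cite[Appendix A4]{BE}: if $P$ is a polynomial of degree at most $N$ and $E\subset[-1,1]$ has measure at most $s\le1/2$, then
\[
\int_{-1}^1|P|^2\le\big(1+e^{CN\sqrt s}\big)\int_{[-1,1]\setminus E}|P|^2.
\]
Apply it to $v\in V_\xi$ in the variable $x_1$, with $N=3n$ and $s=O(j^{-2})$. This gives $\int_{Q_\xi}|v|^2d\lambda\le e^{o(L_j)}\int_{Q_\xi\setminus B^*}|v|^2d\lambda$. Hence
\[
0\le\int|v|^2(f_1-f_0)\,d\lambda\le e^{-L_j/2}\int|v|^2(f_0+f)\,d\lambda.
\]
The tail of the integral in \eqref{test0} is thus at most $C\sum_jL_j^de^{-L_j}<\infty$ for every $m$, and the second pair is locally equivalent.
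\end{proof}

\end{document}
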